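\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{A short proof of the winding number bound for the width of a satellite knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Li showed that $w(K)\geqslant n^2w(J)$ when $K$ is a satellite knot with companion $J$ and winding number $n$. We give a short, self-contained proof. It combines a count of pairs of monotone arcs with Gabai's thinning move, applied to a longitude of the companion torus. The Scharlemann--Schultens inequality for connected sums, on which the original proof depends, becomes a corollary.
\end{abstract}

\maketitle

\noindent{\bf Keywords}: Width, Thin position, Satellite knot, Winding number, Reeb graph.

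\smallskip
\noindent AMS Classification (2020): 57K10

\section{Introduction}

The width of a knot, due to Gabai \cite{Ga}, measures how efficiently the knot can be swept out by level spheres. Its study has been guided by two theorems of Schubert on bridge number \cite{Sc,Sch}: $b-1$ is additive under connected sum, and a satellite $K$ with companion $J$ and wrapping number $m$ has $b(K)\geqslant m\,b(J)$. The analogue of the first is false for width \cite{BT}, although Scharlemann and Schultens \cite{SS} proved that $w(K_1\#K_2)\geqslant\max\{w(K_1),w(K_2)\}$. Zupan \cite{Zu1,Zu2} conjectured a quadratic analogue of the second. He proved it for cables, and showed that winding number $n$ forces $w(K)\geqslant 8n^2$. The winding number form of his conjecture was settled by Guo and Li \cite{GL}.

\begin{thm}\label{main}
If $K$ is a satellite knot with companion $J$ and winding number $n$, then
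$$w(K)\geqslant n^2w(J).$$
\end{thm}

The proof in \cite{GL}, which is the only earlier one we know, compares $K$ with a loop in the Reeb graph of the companion solid torus. It quotes a reimbedding criterion from \cite{SS} to find the loop. The loop is only known to have $J$ as a summand, so the connected sum inequality of \cite{SS}, whose proof takes up most of that paper, is needed to bound its width. The factor $n^2$ is then obtained by replacing arcs of $K$ and estimating words in a free monoid.

We keep the Reeb graph and its loop, and replace the rest. Width counts pairs of monotone arcs that share a level, and this gives the factor $n^2$ in a few lines. One thin position argument then produces the loop and bounds its width. No earlier theorem about width is assumed. We do not address the wrapping number form of the conjecture.

Several ingredients are borrowed. The pair count is a reformulation of the width formulas in \cite[Section 6]{SS} (inspired by McCrory) and \cite[Section 5]{Zu2}. Measuring a torus by a longitude through its saddles is Zupan's idea \cite[Section 5]{Zu2}. Braid moves come from \cite{SS}, and thinning by upper and lower disks from \cite{Ga}. Our contribution is to use the count to compare widths, and to use braid moves to create the disks.

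Section 2 contains the definitions and the count. Section 3 finds the loop, and Section 4 deduces the theorem and two corollaries.

\section{Preliminaries}

Let $h:S^3\to[-1,1]$ be the standard height function, with level spheres $S_t=h^{-1}(t)$. A \emph{Morse knot} is a knot $k$ missing the poles such that $h|_k$ is Morse with distinct critical values. Let $n_1,\dots,n_{m-1}$ be the numbers of points in which $k$ meets level spheres chosen between consecutive critical values. Then $w(k)=\sum n_i$, and the \emph{width} $w(K)$ of a knot type is the least value of $w(k)$ among its Morse representatives.

The critical points divide $k$ into monotone arcs, called \emph{strands}. Two strands, possibly equal, \emph{overlap} if the top of each is higher than the bottom of the other.

\begin{lem}\label{pairs}
The number of ordered pairs of overlapping strands of $k$ is $2w(k)$.
\end{lem}

\begin{proof}
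Put $n_0=n_m=0$ and sweep upward. Each overlapping pair first shares a level at a minimum, and a minimum at the $i$-th critical level creates $n_i^2-n_{i-1}^2$ pairs. The differences $n_i^2-n_{i-1}^2$ sum to zero, and $|n_i-n_{i-1}|=2$. So the positive ones sum to
$$\frac12\sum_{i=1}^m|n_i^2-n_{i-1}^2|=\sum_{i=1}^m(n_i+n_{i-1})=2w(k).\qedhere$$
\end{proof}

We use this formula to define $w$ for any circle with a piecewise strictly monotone height function.

Throughout, $V\subset S^3$ is a solid torus whose core has the nontrivial knot type $J$. We write $T=\partial V$ and $E=\overline{S^3-V}$, so $T$ is incompressible in $E$. A knot in $\operatorname{int}V$ that lies in no ball in $V$ is a \emph{satellite} with \emph{companion} $J$. The \emph{winding number} of any knot $k\subset\operatorname{int}V$ is the absolute value of its class in $H_1(V)\cong\mathbb Z$, or equivalently of its linking number with a meridian of $V$. A \emph{longitude} is a simple closed curve on $T$ that generates $H_1(V)$. Every longitude has knot type $J$.

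After a small perturbation, $T$ misses the poles and $h|_T$ is Morse with distinct critical values. We always assume this. A level $t\in(-1,1)$ is \emph{regular} if it is regular for $h|_T$. The components of $V\cap S_t$ are then planar surfaces, called \emph{pieces}.

\begin{definition}
For $X=V$ or $T$, the \emph{Reeb graph} $\Gamma(X)$ is obtained from $X$ by collapsing each component of each level set of $h|_X$ to a point. The quotient map is denoted by $\rho$.
\end{definition}

This is a finite connected graph, and $h$ is strictly monotone on its edges. Its vertices come from the critical points of $h|_T$ and from any poles in $X$. Since the fibers of $\rho$ are connected, $\rho$ is surjective on fundamental groups.

As $t$ passes a saddle of $T$, the surface $V\cap S_t$ gains or loses one band, which at the saddle level is pinched to a point. So a saddle can make $\Gamma(V)$ fork downward or fork upward, but not both. The other critical points cause no forks. Hence
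\begin{equation}\label{fork}
\text{$\Gamma(V)$ never forks both downward and upward at the same height.}
\end{equation}

\begin{lem}\label{count}
Suppose that $\Gamma(X)$ has exactly one simple loop $C$. Let $\gamma\subset X$ be a Morse knot that meets $\rho^{-1}(x)$ in at least $n$ points, for all but finitely many $x\in C$. Then $w(\gamma)\geqslant n^2w(C)$.
\end{lem}

\begin{proof}
Let $A$ be a strand of $\gamma$. Then $\rho(A)$ is a monotone embedded arc. It cannot leave $C$ and return, since there is no second loop. So $\rho(A)\cap C$ is contained in a single strand of $C$.

Given overlapping strands $(B,B')$ of $C$, choose $x\in B$ and $x'\in B'$ at the same generic height. At least $n$ strands of $\gamma$ pass over $x$, and at least $n$ pass over $x'$. This gives $n^2$ overlapping pairs $(A,A')$, and each of them determines $(B,B')$ by the first paragraph. Now apply Lemma \ref{pairs}.
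\end{proof}

The next lemma is standard; compare \cite{Zu2,GL}.

\begin{lem}\label{meridian}
The graph $\Gamma(T)$ has exactly one simple loop $C_T$. Every essential circle of $T$ in a regular level is a meridian of $V$. In particular this holds for the level circles over $C_T$.
\end{lem}

\begin{proof}
Extrema give vertices of valence one and saddles give vertices of valence three. These are equally numerous because $\chi(T)=0$. So $\chi(\Gamma(T))=0$, and there is exactly one simple loop. The circles over it do not separate $T$, so they are essential.

Among the essential circles of $T\cap S_t$, take one that is innermost in $S_t$. It bounds a disk in $S_t$ whose interior meets $T$ only in circles that are trivial on $T$. Surgering these away gives a compressing disk for $T$, which must lie in $V$. So this circle is a meridian, and the other essential circles of $T\cap S_t$ are parallel to it.
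\end{proof}

Lift $C_T$ to a Morse knot $\lambda\subset T$ which $\rho$ maps homeomorphically onto $C_T$. Where $C_T$ turns around, $\lambda$ passes through the corresponding saddle. At the other vertices it passes beside the saddle. We call $\lambda$ the \emph{Reeb longitude} of $V$. It has two properties:
\begin{itemize}
\item[(L1)] $\lambda$ meets each level circle of $T$ at most once.
\item[(L2)] $\lambda$ is a longitude, and $w(\lambda)\leqslant w(\lambda')$ for every Morse longitude $\lambda'\subset T$.
\end{itemize}
For (L2), note that the circles over $C_T$ are meridians. The knot $\lambda$ crosses each of them once, and $\lambda'$ must meet each of them, so Lemma \ref{count} gives $w(\lambda')\geqslant w(C_T)=w(\lambda)$.

\section{$\Gamma(V)$ contains a loop as wide as the companion}

Fix $K$, $J$ and $n$ as in Theorem \ref{main}.

\begin{definition}
A pair $(V,k)$ is \emph{admissible} if the core of $V$ has type $J$ and $k\subset\operatorname{int}V$ is a Morse knot with winding number $n$ and $w(k)=w(K)$. The knot type of $k$ is unrestricted.
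\end{definition}

A representative of $K$ of least width gives an admissible pair. We will choose the pair whose Reeb longitude is thinnest, using the following move to modify pairs.

Let $t$ be a regular level, and let $\phi$ be an orientation-preserving diffeomorphism of $S_t$ that is the identity near $(E\cup k)\cap S_t$. A \emph{braid move} cuts $S^3$ along $S_t$ and reglues by $\phi$. Since $\phi$ is isotopic to the identity of $S_t$, the result is again $S^3$ with its standard height function. Thus the move reimbeds $E\cup k$ without changing heights.

\begin{lem}\label{braid}
A braid move takes an admissible pair to an admissible pair, and $\lambda$ remains a longitude.
\end{lem}

\begin{proof}
The torus $T$ is still incompressible in $E$, so by Alexander's theorem its other side is a knotted solid torus $V'$. Take an essential circle $\mu\subset T$ in a regular level other than $t$. By Lemma \ref{meridian}, it is a meridian of both $V$ and $V'$. So the identity of $E$ extends to a homeomorphism of $S^3$ taking $V$ to $V'$. Hence the core of $V'$ has type $J$, and $\lambda$ is a longitude of $V'$. The linking number of $k$ with $\mu$ is unchanged, since it can be computed in a level disk bounded by $\mu$. So is $w(k)$, which depends only on heights.
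\end{proof}

From now on $\rho$ denotes the map $V\to\Gamma(V)$. We state definitions for maxima of $\lambda$; those for minima are obtained by reversing $h$.

\begin{definition}
Let $q$ be a maximum of $\lambda$, and let $x_s,y_s$ be the points at height $s$ on the two strands descending from $q$. Let $H_q$ be the largest interval $[a,h(q)]$ on which $x_s,y_s$ are both defined and $\rho(x_s)=\rho(y_s)$. The \emph{tip} at $q$ is the arc $\{x_s,y_s:s\in H_q\}$, which may be the single point $q$.

An \emph{upper disk} for $q$ at level $t$ is a disk in $\{h\geqslant t\}$, disjoint from $k$, whose boundary consists of the arc $\{x_s,y_s:s\geqslant t\}$ and an arc in $S_t$, called its \emph{base}. It is required to meet $T$ only in the first arc.
\end{definition}

Near the saddle $q$ we may take coordinates $(u,v,h)$ in which
$$T=\{h=h(q)+v^2-u^2\},\qquad \lambda=T\cap\{v=0\}.$$
The part of the plane $v=0$ under $\lambda$ provides \emph{small} upper disks at all levels just below $q$. We take the small disks of different critical points to be disjoint.

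If the small disks at $q$ lie in $V$, then $H_q$ has positive length. If they lie in $E$, then $H_q$ is a point. Indeed, by (L1) the points $x_s,y_s$ lie on different circles of $T\cap S_s$, so by the Jordan curve theorem they cannot be joined in $S_s$ both through $E$ and through $V$.

\begin{lem}\label{disk}
Let $t$ be a regular level in the interior of $H_q$, and let $\alpha$ be any properly embedded arc in $V\cap S_t$ that joins $x_t$ to $y_t$ and misses $k$. After braid moves at levels above $t$, the arc $\alpha$ is the base of an upper disk for $q$.
\end{lem}

\begin{proof}
A \emph{rung} is an arc in $S_s$ from $x_s$ to $y_s$, transverse to $T$ at its ends, with interior in $\operatorname{int}V-k$. There is a rung at every level $s\in[t,h(q))$. To see this, note that $x_s,y_s$ lie in one component of $V\cap S_s$ and are not critical points of $h|_T$. The only possible obstacle is a pinch point separating them. But then the two strands would lie in different pieces at levels just to one side of $s$, whereas $s$ is interior to $H_q$.

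Each rung extends to a smooth family of rungs at nearby levels, and just below $q$ a small disk provides such a family. By compactness there are regular levels $t=t_0<t_1<\dots<t_r<h(q)$ and smooth families of rungs over
$$[t_0,t_1],\ \dots,\ [t_{r-1},t_r],\ [t_r,h(q)),$$
the first starting with $\alpha$ and the last sweeping out a small disk.

At each level $t_i$ with $i\geqslant1$ we have two rungs in one piece $P$. They have the same ends, and we may assume they agree near those ends. By (L1) the ends lie on different circles of $\partial P$, so cutting $P$ along either rung gives a connected planar surface. By the classification of surfaces, one rung is carried to the other by a diffeomorphism of $P$ that is the identity near $\partial P$ and near $k\cap P$. The braid moves given by these diffeomorphisms join the families into the required disk.
\end{proof}

Now fix an admissible pair $(V,k)$ for which $w(\lambda)$ is least.

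\begin{lem}\label{thin}
If $q$ is a maximum of $\lambda$ and $q'$ is a lower minimum, then $H_{q'}$ lies strictly below $H_q$.
\end{lem}

\begin{proof}
Say that a critical point $p$ of $\lambda$ \emph{reaches} a regular level $t$ if $t$ is interior to $H_p$, or if $p$ has a small disk in $E$ at level $t$. Every maximum reaches the levels just below it, and every minimum reaches those just above it.

\smallskip
\noindent{\bf Claim.} No level is reached by both a maximum and a minimum.
\smallskip

Suppose that $q$ and $q'$ both reach $t$. The sphere $S_t$ cuts off arcs of $\lambda$ around $q$ and $q'$. These share at most one endpoint, since otherwise $\lambda$ would have only one maximum and $J$ would be trivial. Join the ends of the first arc by an arc $\alpha\subset S_t-k$, and those of the second by $\alpha'\subset S_t-k$. For a point with a small disk in $E$, use the base of that disk; otherwise use an arc in a piece. An arc of the latter kind does not separate its piece, by (L1). So we can choose $\alpha$ and $\alpha'$ to be disjoint except for a possible common endpoint.

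By Lemma \ref{disk}, after braid moves above and below $t$, these arcs are the bases of an upper disk $D$ for $q$ and a lower disk $D'$ for $q'$. Slide $q$ down $D$ and $q'$ up $D'$ until both are very close to $S_t$. This only shortens strands, so by Lemma \ref{pairs} it does not increase $w(\lambda)$. Now push $q$ below $q'$ if the disks are disjoint, and cancel $q$ with $q'$ if the disks share a point. Either step strictly reduces $w(\lambda)$.

This isotopy extends to an ambient isotopy supported near $D\cup D'$, which fixes $k$. Carry $V$ along with it and restore general position. By Lemma \ref{braid}, we get an admissible pair with a Morse longitude of smaller width. By (L2), its Reeb longitude also has smaller width. This contradicts the choice of $(V,k)$ and proves the claim.

\smallskip
By the claim, $H_q$ does not contain the height of any minimum lower than $q$. So both strands from $q$ continue below the tip. By maximality of $H_q$, their images then descend along different edges of $\Gamma(V)$. Thus $\Gamma(V)$ forks downward at height $a=\min H_q$, and $a>h(q')$. In the same way it forks upward at height $a'=\max H_{q'}$, and $a'<h(q)$. We have $a\neq a'$ by \eqref{fork}. If $a<a'$, then both points reach the regular levels in $(a,a')$, contrary to the claim. Hence $a'<a$.
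\end{proof}

\begin{pro}\label{loop}
For this pair, $\Gamma(V)$ has exactly one simple loop $C_V$. The path $\rho(\lambda)$ is homotopic to $C_V$, and $w(C_V)\geqslant w(\lambda)\geqslant w(J)$.
\end{pro}

\begin{proof}
Delete the tips from $\lambda$. By Lemma \ref{thin}, each strand keeps a middle part of positive length. Each tip maps under $\rho$ to a path followed by its reverse. So the images of the middle parts form a closed path $c$ homotopic to $\rho(\lambda)$.

The path $c$ never backtracks: it is monotone along each middle part, and consecutive middle parts leave their common point along different edges. So $c$ is essential. It generates $\pi_1(\Gamma(V))$, because $\lambda$ generates $\pi_1(V)$. This free group is therefore infinite cyclic. Hence $\Gamma(V)$ has exactly one simple loop $C_V$, and $c$ runs once around it.

The strands of $C_V$ are the images of the middle parts. By Lemma \ref{thin}, if the top of one strand of $\lambda$ is higher than the bottom of another, the same is true of their middle parts. So overlapping strands still overlap, and $w(C_V)\geqslant w(\lambda)$ by Lemma \ref{pairs}. Finally, $\lambda$ has knot type $J$.
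\end{proof}

\section{The inequality and its consequences}

\begin{proof}[Proof of Theorem \ref{main}]
Take the pair $(V,k)$ of Proposition \ref{loop}. Since $[k]=\pm n[\lambda]$ in $H_1(V)$, the path $\rho(k)$ is homologous to $\pm n\,C_V$. So it passes at least $n$ times over each generic point of $C_V$. By Lemma \ref{count} and Proposition \ref{loop},
$$w(K)=w(k)\geqslant n^2w(C_V)\geqslant n^2w(J).\qedhere$$
\end{proof}

\begin{cor}[Guo--Li \cite{GL}]
If the pattern of $K$ is a closed $n$-braid, then $w(K)=n^2w(J)$.
\end{cor}

\begin{proof}
Let $j$ represent $J$ with least width. Represent $K$ by $n$ nearby parallel copies of $j$, with a braid inserted along one monotone segment. Each strand of $j$ gives $n$ strands with almost the same heights, and two of the new strands overlap exactly when the strands they came from do. So $w(K)\leqslant n^2w(J)$ by Lemma \ref{pairs}. The reverse inequality is Theorem \ref{main}.
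\end{proof}

\begin{cor}[Scharlemann--Schultens \cite{SS}]
For all knots $K_1$ and $K_2$, we have $w(K_1\#K_2)\geqslant\max\{w(K_1),w(K_2)\}$.
\end{cor}

\begin{proof}
We may assume both knots are nontrivial. A swallow-follow torus then exhibits $K_1\#K_2$ as a satellite of either summand with winding number one.
\end{proof}

\end{document}
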